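\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Sg}{\mathfrak{S}}

\begin{document}
\title{Common divisors and shapes of $k$-tuple jumping champions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A $k$-tuple jumping champion is a most frequent pattern $\{d_1<\dots<d_k\}$ of differences among $k+1$ consecutive primes up to $x$. Under forms of the Hardy--Littlewood conjecture, Feng and Wu showed that its greatest common divisor $d$ is eventually square-free and divisible by any fixed prime. Under the same hypotheses we prove, for every $k\ge2$, that $d$ is a multiple of $\prod_{p\le z}p$ and a divisor of $\prod_{p\le kz}p$ for some $z\asymp\log\log x$. We also prove that the direct analogue of the Jumping Champion Conjecture fails for every $k\ge2$: the champions are not multiples of finitely many patterns, and for large $x$ they are never arithmetic progressions. For $k\ge3$ the ratio $d_k/d$ exceeds a fixed power of $\log x$. Under an additional Diophantine hypothesis we find the exact exponent of $d$ for $k=2$ and $k=3$.
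\end{abstract}
\maketitle

\section{Introduction}
In the late 1970s H. Nelson asked which difference between consecutive primes occurs most often. Erd\H{o}s and Straus \cite{ES} deduced from the Hardy--Littlewood prime pair conjecture that the answer, for the primes up to $x$, tends to infinity with $x$. Following J. H. Conway, a most frequent difference is called a jumping champion. Odlyzko, Rubinstein and Wolf \cite{ORW} predicted the complete list.

\begin{conjecture}[Jumping Champion Conjecture]\label{JC}
Apart from $1$ and $4$, the jumping champions are exactly the primorials.
\end{conjecture}

Assuming suitable forms of the Hardy--Littlewood conjecture, Goldston and Ledoan showed that each prime divides all large champions \cite{GL1}, and then that Conjecture \ref{JC} holds for large $x$ \cite{GL2}.

Feng and Wu \cite{FW} extended the problem to $k+1$ consecutive primes. Let $p_n$ be the $n$th prime. For a set $\D=\{d_1<\dots<d_k\}$ of positive integers put
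\[
N_k(x,\D)=\#\{n:\ p_{n+k}\le x,\ \ p_{n+i}-p_n=d_i\ \ (1\le i\le k)\}.
\]
A \emph{$k$-tuple jumping champion} for $x$ is a set $\D$ at which this count takes its largest value $N_k^*(x)$. Let $d$ be the greatest common divisor of the elements of a champion. Feng and Wu proved, for large $x$, that any fixed prime divides $d$ if Conjecture \ref{weak} below holds, and that $d$ is square-free if Conjecture \ref{strong} holds.

L. Wu and X. Wu \cite{WW} studied the companion problem in which the primes need not be consecutive. For that problem they showed conditionally that all primes up to $C_k\log\log x$ divide the common divisor. They also doubted that it runs through the primorials, because primes modulo which only some of the elements coincide affect the singular series.

We determine the order of magnitude of $\log d$, of the least prime not dividing $d$, and of the largest prime dividing $d$. We then show that partial coincidences do change the shape of the champions. In the theorems, $k\ge2$ is fixed, $x\to\infty$, $\{d_1<\dots<d_k\}$ is any champion for $x$, and $z^\sharp=\prod_{p\le z}p$. The first result sharpens the divisibility theorem of \cite{FW} under its original hypothesis.

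\begin{theorem}\label{T1}
Assume Conjecture \ref{weak}. Then $\log d=(\log\log x)^{1+o(1)}$ and
\[
\sum_{p\le\log\log x,\ p\nmid d}\frac1p\longrightarrow0 .
\]
\end{theorem}

Our two main results use the hypothesis under which $d$ was known to be square-free.

\begin{theorem}\label{T2}
Assume Conjecture \ref{strong}, and let $z+1$ be the least prime not dividing $d$. For all large $x$,
\[
z^\sharp\mid d\mid (kz)^\sharp,\qquad z\asymp\log\log x,\qquad
\frac{\log x}{(\log\log x)^2}\ll d_k\ll\frac{\log x}{\log\log x}.
\]
Moreover $\limsup_{x\to\infty}z/\log\log x\ge1/k$.
\end{theorem}

For $k=1$ the relation $z^\sharp\mid d\mid(kz)^\sharp$ would say that $d$ is a primorial. The obvious extension of Conjecture \ref{JC} would be that the champions are primorial multiples of $\{1,\dots,k\}$, or at least of finitely many patterns. The next theorem refutes this for every $k\ge2$.

\begin{theorem}\label{T3}
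Assume Conjecture \ref{strong}, and define $\rho(x)$ by
\[
N_k^*(x)=\Big(e^\gamma\log\big(\rho(x)\log\log x\big)\Big)^k\frac{x}{\log^{k+1}x},
\]
where $\gamma$ is Euler's constant. Then $\rho(x)\le(k+1)/2+o(1)$, and there is an absolute constant $c_0>0$ such that the following hold for all large $x$.
\begin{description}
\item[(i)] If $k=2$, then $\rho(x)\ge1+c_0(\log\log\log x)^{-2}$, $d\ge(\log x)^{1/2-o(1)}$, and
\[
\frac{\min(d_1,d_2-d_1)}{d}\ge\exp\Big(\frac{c_0\log\log x}{(\log\log\log x)^2}\Big).
\]
\item[(ii)] If $k\ge3$, then $\rho(x)\ge1+c_0\log k$ and
\[
d_k/d\ge(\log x)^{c_0(\log k)/k}.
\]
For $k=3$ we have $(\log x)^{1/6-o(1)}\le d\le(\log x)^{0.94}$.
\end{description}
In particular $d_k/d\to\infty$, so $0,d_1,\dots,d_k$ is not an arithmetic progression when $x$ is large.
\end{theorem}

The reason is easiest to see for $k=3$. A progression of length about $e^t$ can have its difference divisible by all primes up to $t$. Take instead $\{0,a,b,a+b\}$, where the primes up to $2t/3$ divide both $a$ and $b$, and the primes in $(2t/3,4t/3]$ are split evenly between them. The length is again about $e^t$. The singular series is larger, because $\frac23\cdot\frac43\cdot\frac43>1$.

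To show that no pattern does substantially better, one must limit the small prime factors of $ab(a+b)$. We formulate what is needed as Conjecture \ref{dioph}. It is used only in the following theorem.

\begin{theorem}\label{T4}
Assume Conjectures \ref{strong} and \ref{dioph}. If $k=2$, then $\rho(x)\to1$ and $d=(\log x)^{1+o(1)}$. If $k=3$, then $\rho(x)^3\to32/27$, $d=(\log x)^{2/3+o(1)}$, and $d_3=d_1+d_2$ for all large $x$.
\end{theorem}

We do not remove the Hardy--Littlewood hypotheses, and we do not decide whether $d$ itself is a primorial. The estimates for the singular series in Lemmas \ref{upper}--\ref{pigeon} are unconditional.

From now on we write
\[
L=\log x,\qquad y=\log\log x,\qquad \ell=\log\log\log x .
\]
For any $\D$ we put $d_0=0$, $d=\gcd(d_1,\dots,d_k)$, $d_i'=d_i/d$ and $a*\D=\{ad_1,\dots,ad_k\}$. The letters $p$ and $q$ denote primes. Implied constants and the meaning of ``large'' may depend on $k$.

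\section{The Hardy--Littlewood conjecture and a Diophantine hypothesis}
Let $\HH$ be a set of $n$ non-negative integers, occupying $\nu_\HH(p)$ classes modulo $p$. Let $\pi_n(x,\HH)$ count the positive $m\le x$ for which every element of $m+\HH$ is prime, and put
\[
\Sg(\HH)=\prod_p\Big(1-\frac1p\Big)^{-n}\Big(1-\frac{\nu_\HH(p)}p\Big).
\]
We abbreviate $S(\D)=\Sg(\{0\}\cup\D)$ and $\nu(p)=\nu_{\{0\}\cup\D}(p)$, and we call $\D$ \emph{admissible} if $S(\D)\neq0$. The two hypotheses of \cite{FW} concern the formula
\begin{equation}\label{HL}
\pi_n(x,\HH)=\Sg(\HH)\frac{x}{L^n}(1+E_n),
\end{equation}
required uniformly for $0\in\HH\subset[0,L^{k+1}]$ with $\Sg(\HH)\ne0$.

\begin{conjecture}\label{weak}
Formula \eqref{HL} holds with $E_{k+1}=o(1)$.
\end{conjecture}

\begin{conjecture}\label{strong}
Formula \eqref{HL} holds with $E_{k+1}=o(y^{-2})$ and $E_{k+2}=o(1)$.
\end{conjecture}

In the same range, and for any fixed $n$, the sieve \cite[Theorem 5.7]{HR} gives
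\begin{equation}\label{sieve}
\pi_n(x,\HH)\ll_n\Sg(\HH)\,x/L^n .
\end{equation}
If $\Sg(\HH)=0$, then $\pi_n(x,\HH)\le n$.

The additional hypothesis of Theorem \ref{T4} is not a standard conjecture; we introduce it here.

\begin{conjecture}\label{dioph}
Let $C,\epsilon>0$, and let $t$ be large in terms of $C$ and $\epsilon$. For all coprime positive integers with $a+b=c\le e^t$,
\[
\prod_{p\mid abc,\ p\le Ct}p\le c^2e^{\epsilon t}.
\]
\end{conjecture}

Its motivation is heuristic. There are $4^{\pi(Ct)}=e^{o(t)}$ ways to assign some of the primes up to $Ct$ to $a$, $b$ or $c$. If the assigned primes have product $m$, the pairs $(a,b)$ lie in a lattice of index $m$. A random such lattice has a non-zero vector of length $O((me^{-\epsilon t})^{1/2})$ with probability $O(e^{-\epsilon t})$.

\section{Lemmas}
We use the prime number theorem \cite[Chapter 6]{MV} in the forms
\begin{equation}\label{PNT}
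\log t^\sharp=t+O\Big(\frac t{\log^5t}\Big),\qquad
M(t):=\frac{t^\sharp}{\phi(t^\sharp)}=e^\gamma\log t+O\Big(\frac1{\log^4t}\Big).
\end{equation}
They imply, for $t\ge2$, that
\begin{equation}\label{phi}
n/\phi(n)\le e^\gamma\log t+O(\log^{-4}t)\qquad(n\le e^t).
\end{equation}
Indeed, some $u=t(1+O(\log^{-5}t))$ has $u^\sharp\ge e^t$. Then $n$ has at most $\pi(u)$ distinct prime factors, so $n/\phi(n)\le M(u)$.

Multiplying an admissible $\D$ by a prime $p$ affects only the factor of $S(\D)$ at $p$. Thus $S(p*\D)=S(\D)$ if $p\mid d$, while
\begin{equation}\label{dilate}
\frac{S(p*\D)}{S(\D)}=\frac{p-1}{p-\nu(p)},\qquad 2\le\nu(p)\le k+1\qquad(p\nmid d).
\end{equation}

\begin{lemma}[{Feng and Wu \cite[Lemma 7]{FW}}]\label{average}
If $\HH\subset[0,h]$ has $n$ elements, $1\le H\le h$ and $\epsilon>0$, then
\[
\sum_{1\le a\le H,\ a\notin\HH}\Sg(\HH\cup\{a\})=\Sg(\HH)H\big(1+O_{n,\epsilon}(h^\epsilon H^{-1/2})\big).
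\]
\end{lemma}

Put
\[
T=L/\sqrt\ell,\qquad F_x(\D)=\log\big(N_k(x,\D)L^{k+1}/x\big),\qquad F^*(x)=\max_\D F_x(\D).
\]
The next lemma is the inclusion--exclusion estimate of \cite{GL2,FW} in the form we need.

\begin{lemma}\label{count}
Let $x$ be large. If $\D$ is inadmissible or $d_k>L^{k+1}$, then $F_x(\D)\le\log k$. For all other $\D$ the following hold uniformly.
\begin{description}
\item[(i)] Under Conjecture \ref{weak}, $F_x(\D)\le\log S(\D)+o(1)$, with equality if $d_k\le T$.
\item[(ii)] Under Conjecture \ref{strong},
\begin{align}
F_x(\D)&=\log S(\D)-(1+o(1))d_k/L+o(y^{-2})&&(d_k\le T),\label{short}\\
F_x(\D)&\le\log S(\D)-(1+o(1))\ell^{-1/2}&&(d_k>T).\label{long}
\end{align}
\end{description}
\end{lemma}

\begin{proof}
An inadmissible $\D$ has $N_k(x,\D)\le k+1$, and every $\D$ satisfies
\[
d_kN_k(x,\D)\le\sum_{p_{n+k}\le x}(p_{n+k}-p_n)\le kx .
\]
This proves the first assertion.

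For the other $\D$ put $\HH=\{0\}\cup\D$ and $X=S(\D)x/L^{k+1}$. We have $S(\D)\gg1$, since each local factor is at least $1/p$ and at least $1-O(p^{-2})$. For $\sqrt L\le H\le T$, let $\Sigma_i(H)$ be the sum of $\pi_{k+1+i}(x,\HH\cup\mathcal A)$ over the $i$-element sets $\mathcal A\subset[1,H]\setminus\D$. The terms with vanishing singular series contribute $O(H^i)$, which is negligible. By \eqref{sieve} and Lemma \ref{average}, applied once or twice with $h=L^{k+1}$,
\[
\Sigma_1(H)\ll XH/L,\qquad\Sigma_2(H)\ll X(H/L)^2 .
\]
Under Conjecture \ref{strong} we get in the same way $\Sigma_1(H)=(1+o(1))XH/L$.

Always $N_k(x,\D)\le\pi_{k+1}(x,\HH)$, and the Bonferroni inequalities give
\begin{align*}
N_k(x,\D)&\ge\pi_{k+1}(x,\HH)-\Sigma_1(H)-d_k&&(H\ge d_k),\\
N_k(x,\D)&\le\pi_{k+1}(x,\HH)-\Sigma_1(H)+\Sigma_2(H)&&(H\le d_k).
\end{align*}
Take $H=\sqrt L$ if $d_k<\sqrt L$, and $H=\min(d_k,T)$ otherwise. Both parts now follow from \eqref{HL}.
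\end{proof}

For admissible $\D$ define $Y(\D)$ by
\[
S(\D)=\big(e^\gamma\log Y(\D)\big)^k,
\]
and put
\[
Q_j=\prod_{\nu(p)\le j}p\quad(1\le j\le k),\qquad\Delta=\prod_{0\le i<j\le k}(d_j'-d_i').
\]
Thus $Q_1$ is the product of the primes dividing $d$, and $\Delta\le(d_k')^{k(k+1)/2}$.

\begin{lemma}\label{upper}
Let $\D$ be admissible.
\begin{description}
\item[(i)] We have $S(\D)\le\prod_{j=1}^kQ_j/\phi(Q_j)$. If $Z^\sharp\mid d$, the ratio of the two sides is $1+O(1/Z)$.
\item[(ii)] We have $Q_1\le d$ and $Q_2\cdots Q_k\le d^{k-1}\Delta$.
\item[(iii)] If $d_k\le L^{k+1}$, then $\log Q_j\ll y$, $Y(\D)\ll y$, and
\begin{align}
Y(\D)&\le\log d+\frac{\log\Delta}k+O(y/\ell^4),\label{AM}\\
Y(\D)^k&\le\log d\,\Big(\log d+\frac{\log\Delta}{k-1}\Big)^{k-1}+o(y^k).\label{GM}
\end{align}
\end{description}
\end{lemma}

\begin{proof}
A prime $p$ divides exactly $k+1-\nu(p)$ of the $Q_j$. Hence
\[
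S(\D)\prod_{j=1}^k\frac{\phi(Q_j)}{Q_j}=\prod_p\Big(1-\frac{\nu(p)}p\Big)\Big(1-\frac1p\Big)^{-\nu(p)} .
\]
Each factor on the right is at most $1$ by Bernoulli's inequality, is $1+O(p^{-2})$, and equals $1$ if $p\mid d$. This proves (i).

For (ii) we count congruent pairs, as in Gallagher's larger sieve \cite{Ga}. If $p\nmid d$, at least $k+1-\nu(p)$ factors of $\Delta$ are divisible by $p$, and this is the exponent of $p$ in $Q_2\cdots Q_k$. If $p\mid d$, that exponent is $k-1$.

In (iii), the bound $\log Q_j\ll y$ follows from (ii). By (i), the inequality of the arithmetic and geometric means, and \eqref{phi},
\begin{equation}\label{means}
\log Y(\D)\le\frac{e^{-\gamma}}k\sum_{j=1}^k\frac{Q_j}{\phi(Q_j)}
\le\frac1k\sum_{j=1}^k\log\big(\log Q_j+\sqrt y\big)+O(\ell^{-4}).
\end{equation}
So $Y(\D)^k\le(1+O(\ell^{-4}))\prod_j(\log Q_j+\sqrt y)\ll y^k$. Applying the inequality of the means to all $k$ factors and using (ii), we obtain \eqref{AM}. Applying it to the last $k-1$ factors, we obtain \eqref{GM}.
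\end{proof}

The progression $t^\sharp*\{1,\dots,k\}$ has $Y=t(1+O(\log^{-4}t))$, by (i) and \eqref{PNT}. The next two lemmas supply better patterns. They are proved in the last section.

\begin{lemma}\label{cube}
For each $k\ge3$ there is a constant $\rho_k>1$, with $\rho_k\ge\frac18\log_2(k+1)$ and $\rho_3^3=32/27$, such that for all large $t$ some admissible $\D$ has
\[
d_k\le e^t,\qquad Y(\D)\ge(\rho_k-o(1))t .
\]
\end{lemma}

Here $\log_2$ is the logarithm to base $2$.

\begin{lemma}\label{pigeon}
Let $k=2$. There is a constant $c_1>0$ such that for all large $t$ some admissible $\D$ has
\[
d_2\le e^t,\qquad Y(\D)\ge t\,(1+c_1\log^{-2}t).
\]
\end{lemma}

\section{Proof of Theorem \ref{T1}}
Let $\E_0=(y/2)^\sharp*\{1,\dots,k\}$. Its largest element is $L^{1/2+o(1)}$, and $Y(\E_0)\sim y/2$. Therefore
\begin{equation}\label{E0}
\log S(\E_0)=k\log(e^\gamma\ell)+O(1/\ell).
\end{equation}
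By Lemma \ref{count}, a champion $\D$ is admissible, has $d_k\le L^{k+1}$, and satisfies $S(\D)\ge(1-o(1))(e^\gamma\ell)^k$.

Since $\log Q_j\ll y$, each $Q_j/\phi(Q_j)$ is at most $(1+o(1))e^\gamma\ell$ by \eqref{phi}. Lemma \ref{upper}(i) then forces
\[
d/\phi(d)=Q_1/\phi(Q_1)\sim e^\gamma\ell .
\]
With \eqref{phi} and $d\le L^{k+1}$, this gives $\log\log d\sim\ell$. Finally, \eqref{phi} applied to $d\,y^\sharp$ shows that
\[
\frac d{\phi(d)}\prod_{p\le y,\ p\nmid d}\Big(1-\frac1p\Big)^{-1}\le(1+o(1))e^\gamma\ell .
\]
So the product tends to $1$, and the theorem follows.\qed

\section{Proof of Theorem \ref{T2}}
Let $\D$ be a champion. Since $Y(\D)\ll y$, we have $\log S(\D)\le k\log(e^\gamma\ell)+O(1/\ell)$. If $d_k>T$, then \eqref{short}, \eqref{long} and \eqref{E0} give $F_x(\D)<F_x(\E_0)$. Hence
\begin{equation}\label{Fstar}
d_k\le T,\qquad F^*(x)=k\log(e^\gamma\ell)+O(1/\ell).
\end{equation}
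For admissible $\E\subset[1,L/y]$ with $k$ elements, \eqref{short} now gives $\log S(\D)\ge\log S(\E)-O(1/y)$. As $Y(\E)\ll y$, it follows that
\begin{equation}\label{compare}
Y(\D)\ge Y(\E)-O(\ell).
\end{equation}
Taking $\E=\E_0$ we get $Y(\D)\gg y$. Then \eqref{GM} yields $y^k\ll y^{k-1}\log d$, so
\begin{equation}\label{logd}
y\ll\log d\le y .
\end{equation}

Let $p=z+1$ be the least prime not dividing $d$. Since $d$ is even, $p\ge3$. Also $z^\sharp\mid d$, whence $p\le(1+o(1))y$. We compare $\D$ with four dilates, using \eqref{dilate} and \eqref{short} each time. The first two comparisons are those of \cite{FW}.

Suppose that $d_k\le L/(2y^2)$. Then $pd_k\le T$ and
\[
F_x(p*\D)-F_x(\D)\ge\log\frac{p-1}{p-2}-\frac{1+o(1)}{2y}>0,
\]
which is impossible. Thus
\begin{equation}\label{dklow}
d_k>L/(2y^2).
\end{equation}

If $q^2\mid d$, then $S(q^{-1}*\D)=S(\D)$, and by \eqref{dklow}
\[
F_x(q^{-1}*\D)-F_x(\D)\ge(\tfrac12-o(1))d_k/L>0 .
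\]
So $d$ is square-free.

Now let $q$ be the largest prime factor of $d$. Then $d\mid q^\sharp$, and \eqref{logd} gives $q\gg y$. In particular $q>k+1$, so $q^{-1}*\D$ is admissible, and
\[
0\ge F_x(q^{-1}*\D)-F_x(\D)\ge\log\Big(1-\frac k{q-1}\Big)+(1-o(1))\frac{d_k}L .
\]
Therefore $d_k\ll L/y$.

Suppose next that $q>kz$, and put $\E=(p/q)*\D$. Two applications of \eqref{dilate} give
\[
\frac{S(\E)}{S(\D)}\ge\frac{p-1}{p-2}\cdot\frac{q-k-1}{q-1}=\frac{1-k/(q-1)}{1-1/z}\ge1 .
\]
Since $k\ge2$, we have $q\ge2p-1$ and so $p/q\le3/5$. By \eqref{dklow},
\[
F_x(\E)-F_x(\D)\ge(\tfrac25-o(1))d_k/L>0,
\]
a contradiction. Hence $q\le kz$. This proves $d\mid(kz)^\sharp$ and $z\asymp y$.

For the last assertion, suppose that for some $\kappa>k$ every large $x$ has a champion $\D$ with $z\le y/\kappa$. Put $x'=x^y$, so that $\log x'=yL$. Then $pd_k/\log x'\le d_k/L\ll1/y$, and \eqref{short} applies to $p*\D$ at $x'$. Since $\log\frac{p-1}{p-2}\ge1/z$,
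\[
F^*(x')\ge\log S(\D)+\frac1z-\frac{d_k}L+o\Big(\frac1y\Big)\ge F^*(x)+\frac{\kappa-o(1)}y .
\]
Passing from $x$ to $x'$ replaces $y$ by $y+\ell$, and so increases $\log\ell$ by at most $1/y$. Fix $\kappa'\in(k,\kappa)$ and iterate $x\mapsto x'$ from a large starting point. Along this sequence $F^*(x)-\kappa'\log\ell$ is non-decreasing, whereas it tends to $-\infty$ by \eqref{Fstar}. This contradiction completes the proof.\qed

\section{Proof of Theorem \ref{T3}}
Let $\D$ be a champion. By Theorem \ref{T2} and \eqref{short}, $F^*(x)=\log S(\D)+O(1/y)$. Hence
\[
\rho(x)\,y=Y(\D)+O(\ell).
\]
Apply \eqref{compare} to the sets given by Lemmas \ref{cube} and \ref{pigeon} with $t=y-\ell$. We obtain
\begin{equation}\label{Ylow}
Y(\D)\ge\begin{cases}y+\frac12c_1y/\ell^2&(k=2),\\ (\rho_k-o(1))y&(k\ge3).\end{cases}
\end{equation}
In the other direction, $\log d+\log d_k'\le y$, so \eqref{AM} gives
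\begin{equation}\label{Yup}
Y(\D)\le y+\frac{k-1}2\log d_k'+O(y/\ell^4).
\end{equation}
In particular $\rho(x)\le(k+1)/2+o(1)$.

If $k\ge3$, then \eqref{Ylow} and \eqref{Yup} show that
\[
\log d_k'\ge\Big(\frac{2(\rho_k-1)}{k-1}-o(1)\Big)y .
\]
By Lemma \ref{cube}, $(\rho_k-1)/\log k$ is bounded below by a positive absolute constant. This gives the bounds for $\rho(x)$ and $d_k/d$ in (ii).

If $k=2$, put $g=\min(d_1',d_2'-d_1')$. Then $\Delta\le g(d_2')^2$, and \eqref{AM} gives
\[
Y(\D)\le y+\tfrac12\log g+O(y/\ell^4).
\]
With \eqref{Ylow} this yields $\log g\gg y/\ell^2$. The bound for $\rho(x)$ in (i) also follows from \eqref{Ylow}.

It remains to prove the explicit bounds for $d$. Write $d=L^\theta$, so that $0\le\theta\le1$ and $\log\Delta\le\frac12k(k+1)(1-\theta)y$. For $k=2$, \eqref{GM} and \eqref{Ylow} give $\theta(3-2\theta)\ge1-o(1)$, so $\theta\ge\frac12-o(1)$. For $k=3$ they give $\theta(3-2\theta)^2\ge\frac{32}{27}-o(1)$. Since
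\[
\theta(3-2\theta)^2-\frac{32}{27}=4\Big(\theta-\frac16\Big)\Big(\theta-\frac{17-\sqrt{33}}{12}\Big)\Big(\theta-\frac{17+\sqrt{33}}{12}\Big)
\]
and $(17-\sqrt{33})/12<0.938$, we conclude that $\frac16-o(1)\le\theta\le0.94$.\qed

\section{Proof of Theorem \ref{T4}}
Let $C=C(x)$ tend to infinity so slowly that the inequality of Conjecture \ref{dioph} holds with $t=y$ and $\epsilon=1/C$. For a champion $\D$ put
\[
v_j=\frac1y\sum_{p\le Cy,\ \nu(p)\le j}\log p\qquad(1\le j\le k).
\]
These numbers are bounded, and $\log d=v_1y$ for large $x$ by Theorem \ref{T2}. Each $Q_j$ has $O(y/\ell)$ prime factors above $Cy$. Removing them changes $Q_j/\phi(Q_j)$ by a factor $1+O(1/(C\ell))$, hence by an amount $o(1)$. The argument for \eqref{means} therefore gives
\begin{equation}\label{vprod}
\rho(x)^k\le v_1\cdots v_k+o(1).
\end{equation}

Let $\mathcal T$ be a three-element subset of $\{0\}\cup\D$. Write its positive differences as $ga,gb,gc$, with $a+b=c$ and $(a,b)=1$. Conjecture \ref{dioph} gives
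\begin{equation}\label{triple}
\sum_{p\le Cy}(3-\nu_{\mathcal T}(p))\log p\le2\log g+2\log c+o(y)\le(2+o(1))y .
\end{equation}
For $k=2$ this says that $v_1+v_2\le2+o(1)$. As $\rho(x)\ge1$, \eqref{vprod} forces $v_1$, $v_2$ and $\rho(x)$ to tend to $1$.

Let $k=3$, and add \eqref{triple} over the four subsets $\mathcal T$. If the classes of $\{0\}\cup\D$ modulo $p$ have sizes $(2,1,1)$, $(2,2)$, $(3,1)$ or $(4)$, the coefficient of $\log p$ is $2$, $4$, $5$ or $8$ respectively. Let $wy$ be the sum of $\log p$ over the $p\le Cy$ of type $(3,1)$. Then
\[
2v_1+v_2+v_3+w/2\le4+o(1).
\]
On the other hand, \eqref{Ylow} and \eqref{vprod} give $2v_1v_2v_3\ge(4/3)^3-o(1)$. The inequality of the means is thus asymptotically an equality, and
\[
v_1\to\tfrac23,\qquad v_2,v_3\to\tfrac43,\qquad w\to0,\qquad\rho(x)^3\to\tfrac{32}{27}.
\]

In particular, the primes $p\le Cy$ of type $(2,2)$ have product $L^{2/3+o(1)}$. Each of them determines one of the three pairings of $\{0\}\cup\D$. So the primes belonging to some two pairings have product at least $L^{4/9-o(1)}$. Label the elements $h_1,\dots,h_4$ so that these pairings are $h_1h_2\,|\,h_3h_4$ and $h_1h_3\,|\,h_2h_4$. All these primes divide $h_1+h_4-h_2-h_3$. So does $d$, which is coprime to them. This integer therefore has a divisor of size at least $L^{10/9-o(1)}$. Its absolute value is at most $2L$, so it vanishes. As $0<d_1<d_2<d_3$, the relation must be $d_3=d_1+d_2$.\qed

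\section{Proof of Lemmas \ref{cube} and \ref{pigeon}}
The comparison sets in \cite{FW,WW} are progressions with primorial difference. For $k\ge3$ we use instead part of a Hilbert cube, that is, of the set of subset sums of a few generators. For $k=2$ we find two products of small primes that are congruent modulo a third. This use of the pigeonhole principle comes from work on $S$-unit equations: see Erd\H{o}s, Stewart and Tijdeman \cite{EST} and especially Konyagin and Soundararajan \cite[\S2]{KS}.

\begin{proof}[Proof of Lemma \ref{cube}]
Define $r$ by $2^{r-1}\le k<2^r$. Since $k\ge3$, we have $2\le r<k$. For $1\le j\le r$, let $w_j$ be the number of integers $n\le k$ with $2^{j-1}\le n<2^j$. Then $w_1=1$ and $\sum w_j=k$. Fix real numbers
\[
0=u_0<u_1\le\dots\le u_r,\qquad u_1+\dots+u_r=r,
\]
and put $s=t(1-1/\log t)$.

Cut each interval $(u_{j-1}s,u_js]$ into $r$ half-open intervals $I_{j,0},\dots,I_{j,r-1}$ of equal length, and read the second index modulo $r$. For $0\le i<r$, let $b_i$ be the product of the odd primes in
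\[
\bigcup_{j=1}^r\big(I_{j,i}\cup I_{j,i+1}\cup\dots\cup I_{j,i+r-j}\big).
\]
An odd prime in $(u_{j-1}s,u_js]$ divides exactly $r-j+1$ of the $b_i$. Since $\sum_j(r-j+1)(u_j-u_{j-1})=\sum_ju_j=r$, \eqref{PNT} gives
\[
\log b_i=s+O(s/\log^5s).
\]

Put $a_i=2^{i+1}b_i$. For $0\le n\le k$ with binary expansion $n=\sum_{i<r}e_i2^i$, let $h_n=\sum_{i<r}e_ia_i$. The $a_i$ are exactly divisible by different powers of $2$, so the $h_n$ are distinct. Also $h_0=0$, and $h_n\le2^{r+1}\max b_i\le e^t$ for large $t$. Take $\D=\{h_1,\dots,h_k\}$.

A prime $p\le u_js$ divides all but at most $j-1$ of the $a_i$, so $\nu(p)\le2^{j-1}$. Hence $(u_1s)^\sharp\mid d$, the set $\D$ is admissible, and $(u_js)^\sharp\mid Q_n$ whenever $2^{j-1}\le n\le k$. By Lemma \ref{upper}(i),
\[
S(\D)\ge(1-O(1/s))\prod_{j=1}^rM(u_js)^{w_j}.
\]
Taking $k$th roots and using \eqref{PNT}, we obtain
\[
\log Y(\D)\ge\log s+\log G-O(1/\log s),\qquad G=\prod_{j=1}^ru_j^{w_j/k}.
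\]
Thus $Y(\D)\ge(G-o(1))t$. We make two choices of the $u_j$.

First take
\[
u_1=\frac rk<1,\qquad u_2=\dots=u_r=\frac{r(k-1)}{k(r-1)}>1 .
\]
Then $\sum_jw_j/u_j=k$. The weighted harmonic mean of the $u_j$ is therefore $1$, and since they are not all equal, $G>1$. For $k=3$ we get $G^3=\frac23(\frac43)^2=\frac{32}{27}$.

Next take $u_j=r2^{j-1}/(2^r-1)\ge r2^{-(r+1-j)}$. Since
\[
\sum_{j=1}^rw_j(r+1-j)=\sum_{i=1}^r(w_1+\dots+w_i)\le k+2^r\le3k,
\]
we get $G\ge r/8\ge\frac18\log_2(k+1)$. Let $\rho_k$ be the larger of $r/8$ and the value of $G$ for the first choice.
\end{proof}

\begin{proof}[Proof of Lemma \ref{pigeon}]
Put
\[
s=t(1-\log^{-5/2}t),\qquad\lambda=\log s,\qquad\delta=\frac1{100\lambda},\qquad n=\Big\lfloor\frac{\delta s}\lambda\Big\rfloor .
\]
By \eqref{PNT} we can choose distinct primes $P_1,\dots,P_n$ in $((1-2\delta)s,s]$ and $P_1',\dots,P_n'$ in $(s,(1+2\delta)s]$. For $I\subset\{1,\dots,n\}$ let
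\[
A_I=s^\sharp\prod_{i\in I}P_i'/P_i .
\]
These are $2^n$ distinct square-free multiples of $(s/2)^\sharp$, and
\[
\log A_I\le\log s^\sharp+5n\delta\le s(1+O(\lambda^{-3}))\le t .
\]
Replacing $P_i$ by $P_i'$ divides $A_I/\phi(A_I)$ by
\[
1+\frac{P_i'-P_i}{P_i'(P_i-1)}\le1+\frac{5\delta}s .
\]
Therefore
\[
\frac{A_I}{\phi(A_I)}\ge M(s)\exp\Big(-\frac n{20s\lambda}\Big).
\]

Let $R$ be a product of $\lfloor n\log2/\log(3s)\rfloor$ distinct primes from $(2s,3s)$. Then $R<2^n$, and $R$ is coprime to every $A_I$. Since $(\log2)/3>1/5$, for large $t$ we have
\[
\frac R{\phi(R)}\ge\exp\Big(\frac n{5s\lambda}\Big).
\]
Two of the $A_I$, say $A<B$, are congruent modulo $R$. Take $\D=\{A,B\}$. This set is admissible, $Q_1=\gcd(A,B)$, and $Q_2$ is divisible by $R\operatorname{lcm}(A,B)$. By Lemma \ref{upper}(i),
\[
S(\D)\ge(1-O(1/s))\frac A{\phi(A)}\frac B{\phi(B)}\frac R{\phi(R)}
\ge M(s)^2\exp\Big(\frac n{10s\lambda}-O\Big(\frac1s\Big)\Big).
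\]
Here $n/(10s\lambda)\sim10^{-3}\lambda^{-3}$. Taking square roots and using \eqref{PNT}, we find that
\[
\log Y(\D)\ge\lambda+\frac{1+o(1)}{2000\,\lambda^2}.
\]
Since $\lambda=\log t+O(\log^{-5/2}t)$, the lemma follows.
\end{proof}

\end{document}
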